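\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\gen}[1]{\langle#1\rangle}

\title{Hurwitz trees, critical points\\ and the lifting of quaternion actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study local actions of generalized quaternion and semidihedral groups in characteristic $2$. If such an action lifts to characteristic zero, its first ramification break is congruent to $3$ modulo $4$. For groups of order at least $2^{11}$ we prove the converse, unless the higher breaks grow at the slowest possible rate, up to an absolute constant. For quaternion groups, some restriction of this kind is necessary. For smaller groups we prove the converse with a bound depending on one conductor.
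\end{abstract}

\section{Introduction}

\subsection{Quaternion actions on the $2$-adic disk}

Let $k$ be an algebraically closed field of characteristic $2$ and $G$ a finite $2$-group. By a \emph{local $G$-action} we mean an embedding $\phi$ of $G$ into $\operatorname{Aut}_k(k[[z]])$. It \emph{lifts} if it is the reduction of an action on $R[[z]]$, for a complete discrete valuation ring $R$ of characteristic zero with residue field $k$. Our subject is the question:
\begin{center}
Which actions of a generalized quaternion group lift?
\end{center}

Extending work of Green--Matignon \cite{GM2} and Henrio \cite{He}, Brewis and Wewers attach a Hurwitz tree to a finite group of automorphisms of the $p$-adic disk \cite[Theorem 3.7]{BW}. This gives a necessary condition for lifting. They deduce that their \emph{simple} quaternion actions, whose first ramification break is $1$, do not lift \cite[Theorem 4.8]{BW}. This answered a question from \cite{CGH}.

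Positive results are known for other groups. All actions lift if the group is cyclic (\cite{OW}, \cite{Po}), the Klein four group \cite{Pa}, dihedral of order $8$ \cite{We}, or dihedral of order $2p^n$ in odd characteristic $p$ \cite{Ha}. For quaternion groups we know of no published sufficient condition; see the open questions in \cite[\S 8]{Ob2} and \cite[\S 9]{HOPS}.

\subsection{A lifting criterion}\label{intro2}

From now on $G$ has order $2^{n+1}$ and is generalized quaternion ($n\ge2$) or semidihedral ($n\ge3$). Let $\phi$ be a local $G$-action, with Artin character $a_\phi$ and smallest ramification break $m$. Let $C\subset G$ be cyclic of index $2$, and let $u_0$ be the break of the induced $G/C$-action. If $n=2$ we choose $C$ such that $u_0=m$. For $1\le i\le n$ let $\psi_i$ be induced from a character of $C$ of order $2^i$, and put $u_i:=a_\phi(\psi_i)/2-1$. In particular, $u_n$ is the largest upper break. We set
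\[
 e_1:=\max\Big(0,\frac{u_1-u_0}{2}\Big),\qquad
 e_i:=\max\Big(0,\Big\lfloor\frac{u_i-2u_{i-1}}{2}\Big\rfloor\Big)\quad(i\ge2),
\]
and call $e:=e_1+\dots+e_n$ the \emph{excess} of $\phi$. For $n\ge3$ one always has $u_i\ge2u_{i-1}$ when $i\ge2$, so $e$ measures the distance from minimal growth.

Our main result, Theorem \ref{main}, is the equivalence
\[
 \phi\ \text{lifts}\quad\Longleftrightarrow\quad m\equiv3\pmod 4
\]
under any one of the following hypotheses:
\begin{itemize}
\item[(a)] $e\ge u_0+3$;
\item[(b)] $\abs{G}\ge2^{11}$ and $e\ge20$;
\item[(c)] $\abs{G}\ge2^{11}$, $G$ is semidihedral, and $m\ge39$.
\end{itemize}
For given $G$ and $u_0$, hypothesis (a) excludes only finitely many Artin characters.

The equivalence is false without a hypothesis. For every quaternion group and every $m\equiv3\pmod4$ there is an action with $e=0$ which does not lift (Theorem \ref{sharp}). So for large quaternion groups, the bound on $e$ in (b) is optimal up to the value of the constant. We do not classify the liftable actions outside (a)--(c), and we do not claim that the constants are best possible.

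The congruence comes from Hurwitz trees. For the converse we deform $\phi$ in characteristic $2$ until all inertia groups are known to be liftable. This strategy is due to Pop \cite{Po} and was used for nonabelian groups in \cite{Ob1} and \cite{We}. We build the deformation one central extension at a time, by rational interpolation; for cyclic groups, deformations in towers were constructed by Dang \cite{Da}. The branch points created at each step are, to first order, the critical points of a polynomial vanishing at earlier branch points. Whenever two of them nearly collide, some ramification can be moved to where the quaternion group needs it. Section \ref{crit} produces enough collisions. The use of an isolated solution of a first order problem is in the spirit of Obus's isolated differential data criterion \cite{Ob1}.

\section{Critical systems}\label{crit}

This section is only about polynomials in characteristic $2$. The link with covers is made in Propositions \ref{position} and \ref{pairs}.

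\begin{defn}
A \emph{critical system} of size $M$, length $\ell$ and rank $\nu$ consists of
\begin{itemize}
\item a list $Y$ of $M$ polynomials in unknowns $y_1,\dots,y_\nu$, one of which is $0$;
\item disjoint finite sets $X_1,\dots,X_\ell$ of further unknowns, and subsets $J_l\subset X_1\cup\dots\cup X_{l-1}$;
\item $\nu$ disjoint pairs $\{x,x'\}\subset X_1\cup\dots\cup X_\ell$.
\end{itemize}
Put $P_l(T):=\prod_{b\in Y\cup J_l}(T-b)$. The equations of the system are $P_l'(x)=0$ for $x\in X_l$, and $x=x'$ for each of the $\nu$ pairs. A solution is \emph{good} if it is isolated and if the members of $Y$ and of the $X_l$ take distinct values, apart from the prescribed equalities.
\end{defn}

\begin{prop}\label{system}
Let $M\ge9$. Over the algebraic closure of $k((\epsilon))$ there is a critical system of size $M$, length $8$ and rank $\nu\ge M-8$ which has a good solution.
\end{prop}

\begin{proof}
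Put $s:=\lfloor(M-3)/2\rfloor$. The indices range over $0\le i\le s$ and $1\le j\le s-2$. We use quantities $t_i,h_i,p_i,r_j,a_j,b_j,c_j,d_j$. Each is written as a power of $\epsilon$ times a normalized quantity close to $1$, the exponents being
\begin{gather*}
 v(t_i)=2i,\quad v(p_i)=2i+2,\quad v(r_j)=2j+3,\quad v(h_i)=2i+4,\\
 v(a_j)=v(b_j)=v(c_j)=v(d_j)=2j+1.
\end{gather*}
The list $Y$ consists of $0$, the $t_i$, the $t_i+h_i$ and, if $M$ is even, $\epsilon^{-1}$. The unknowns $y$ are the $t_{j+2}$ and the $h_j$, so $\nu=2s-4\ge M-8$. The remaining $t_i,h_i$ are constants with normalized value $1$.

The table defines $J_l$ and $X_l$, with the abbreviation $[i]:=t_i+p_i$. For $l=2,3$ the index $j$ runs through one class modulo $2$ each, and for $l=4,\dots,7$ through one class modulo $4$ each. The pairs are $\{c_j,d_j\}$ and $\{t_j+a_j,\,t_j+b_j\}$.
\[
\begin{array}{c|c|c|c|c}
 l & J_l & x\in X_l & \text{leading terms} & \text{valuation}\\ \hline
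 1 & \emptyset & t_i+p_i & 1+t_ih_i/p_i^2 & 0\\ \hline
 2,3 & [j],\ [j+1] & c_j & c_j/t_j+t_{j+1}/c_j & 1\\
  & & t_j+r_j & t_j/p_j+t_jh_j/r_j^2 & -2\\ \hline
 4,\dots,7 & [j-1],\ [j+2] & d_j & d_j/t_{j-1}+t_{j+2}/d_j & 3\\
  & & t_j+b_j & t_j/t_{j-1}+t_jh_j/b_j^2 & 2\\ \hline
 8 & [j],\ t_j+r_j & t_j+a_j & 1+t_jp_j/a_j^2 & 0
\end{array}
\]
The last two columns describe the terms of least valuation in
\[
 xP_l'(x)/P_l(x)=\sum_{b\in Y\cup J_l}\frac{x}{x-b}.
\]
They are found as follows. The point $b=0$ contributes $1$. The two points $t_i,t_i+h_i$ together contribute $xh_i/((x-t_i)(x-t_i-h_i))$. This has leading term $t_ih_i/\xi^2$ if $x$ is listed as $t_i+\xi$, and valuation $4+\abs{v(x)-2i}\ge5$ otherwise. For $l=8$ we combine $[j]$ and $t_j+r_j$ in the same way. A single point $b$ with $v(b)<v(x)$ contributes $x/b$ to first order, and one with $v(b)>v(x)$ contributes $1+b/(x-b)$. In the three rows of positive valuation, $J_l$ contains an odd number of points of the last kind, so the constants $1$ cancel.

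Divide each equation by the appropriate power of $\epsilon$ and reduce modulo $\epsilon$. In the normalized quantities we get
\begin{gather*}
 p_i^2=t_ih_i,\quad r_j^2=p_jh_j,\quad c_j^2=t_jt_{j+1},\quad d_j^2=t_{j-1}t_{j+2},\\
 b_j^2=t_{j-1}h_j,\quad a_j^2=t_jp_j,\quad a_j=b_j,\quad c_j=d_j.
\end{gather*}
Consider a solution with nonzero coordinates. From $t_0=t_1=t_2=1$ and $c_j=d_j$ we get $t_i=1$ for all $i$. Then $p_j=h_j=p_j^2$, so all coordinates are $1$. There are as many equations as unknowns. Hence the complete local ring of the system at this point is finite and flat over $k[[\epsilon]]$, and a point of its generic fiber is an isolated solution. The valuations above show that it is good.
\end{proof}

\section{Deformations of dihedral actions}

\subsection{Conductors}

Let $\Gamma_i=\gen{\sigma,\tau\mid\sigma^2=\tau^{2^i}=(\sigma\tau)^2=1}$ be the dihedral group of order $2^{i+1}$. Let $\chi_0,\chi_1,\chi_2$ be the quadratic characters of $\Gamma_1$ with kernels $\gen\tau,\gen\sigma,\gen{\sigma\tau}$. We use the notation of \S\ref{intro2} for dihedral actions as well, with $C=\gen\tau$.

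We view a local action as a surjection from the absolute Galois group of $k((t))$. It extends uniquely to a torsor over $\mathbb P^1_k\setminus\{0\}$, its Katz--Gabber cover \cite{Ka}. We write $a(\cdot)$ for Artin conductors; for a quadratic character this number is even. The \emph{conductor} of a homomorphism $\rho$ to $\Gamma_i$, $i\ge1$, is $c(\rho):=a(\psi_i\circ\rho)/2$. Every homomorphism to $\Gamma_{i-1}$ lifts to $\Gamma_i$, and the lifts are the \emph{twists} $\rho\otimes\eta$ of one of them by quadratic characters $\eta$.

The next lemma is of a classical kind; compare \cite{Fo}, and \cite{We} for $i=2$.

\begin{lem}\label{minimal}
Let $i\ge2$, let $\phi$ be a local $\Gamma_i$-action, and let $c'$ be the conductor of its $\Gamma_{i-1}$-quotient. Then $c'$ is an integer, and $\phi$ has a twist $\phi_0$ with
\[
 c(\phi_0\otimes\eta)=\max(2c'-1,\,a(\eta))\quad\text{for all }\eta.
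\]
\end{lem}

\begin{proof}
As $\psi_i$ is faithful and irreducible, the conductor of any twist of $\phi$ is its largest upper break plus $1$. So it suffices to find $\phi_0$ with $c(\phi_0)=2c'-1$. Integrality then follows by induction, starting from $\psi_1=\chi_1+\chi_2$. For Katz--Gabber covers of bounded genus the claim is a first order statement about $k$. We may therefore take $k=\bar{\mathbb F}_2$, descend to $F=\mathbb F_q((t))$ and use local class field theory.

Let $L/F$ be the extension cut out by $\chi_0$, with prime element $z$. The transfer from $\Gamma_i$ to $\gen\tau$ is trivial, so $\psi_i$ is induced from a character $\chi$ of $P:=L^\times/F^\times$. For $x=a+bz$ with $a,b\in F$ put
\[
 \lambda(x):=v_L(bz/x)=v_L(x^\sigma/x-1)-u_0.
\]
The first expression shows that for $l\ge1$ the $l$th unit group maps onto $P_l:=\{\lambda\ge l\}$. The second shows that $\lambda(x^2)=2\lambda(x)+u_0$.

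Let $j$ be the Swan conductor of $\chi^2$. Then $x^2\mapsto\chi^2(x)$ is a well defined character on the squares of the finite group $P/P_{2j+u_0+1}$. Any extension $\tilde\chi$ to that group has Swan conductor $2j+u_0$. The character $\tilde\chi/\chi$ is quadratic and trivial on $F^\times$, hence comes from a quadratic character over $F$. So $\tilde\chi$ defines a twist $\phi_0$. Induction from $L$ to $F$ adds $u_0$ to the Swan conductor, and thus $c(\phi_0)-1=j+u_0=2(c'-1)$.
\end{proof}

\subsection{Families}

Let $(A,\m)$ be a complete normal noetherian local $k$-algebra with residue field $k$. Fix $0\ne\varpi\in\m$, put $I:=\sqrt{\varpi A}$, and let $K$ be an algebraic closure of $\Frac A$. We tacitly replace $A$ by its normalization in finite extensions of $\Frac A$.

A \emph{place} is an injective $k$-homomorphism $A\to k'[[\pi]]$, with $k'$ algebraically closed, which sends $\varpi$ to a nonunit. Every noetherian local domain other than a field is dominated by a discrete valuation ring of its fraction field. So if $A'\subset\Frac A$ is a finitely generated $A$-algebra, every prime of $A'$ containing $\varpi$ is the center of a place. Since $A$ is normal, it follows that an element of $\Frac A$ lies in $I$ if and only if it has positive valuation at every place.

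For $w\in K(t)$ vanishing at $\infty$, let $\eta_w$ be the quadratic character given by $y^2+y=tw^2$. It is additive in $w$, and $w=\alpha(t-x)^{-r}$ gives the Artin--Schreier class of $\alpha^2(t-x)^{1-2r}+\sqrt x\,\alpha(t-x)^{-r}$. Hence the polar parts of order $\le r$ at $x$ give exactly the local quadratic characters of conductor $\le2r$. At $x=0$ the conductor is twice the pole order.

\begin{defn}
A \emph{family} with special fiber $\phi$ is a torsor $\Phi$ over the complement in $\mathbb P^1_A$ of a finite nonempty set of sections $S\subset I$, whose restriction to $A/I$ is the constant Katz--Gabber cover of $\phi$. It is a \emph{deformation} of $\phi$ if its fiber over $K$ has the same genus as that cover.
\end{defn}

At a place, the genus of the generic fiber is the arithmetic genus of the special fiber of the normal model. So it is at least the genus of the Katz--Gabber cover, with equality if and only if that model is smooth. Write $c_x(\Phi)$ for the conductor at $x\in K$. Let $g,g'$ be the genera of a $\Gamma_i$-cover and of its $\Gamma_{i-1}$-quotient. The Riemann--Hurwitz formula gives $2g-2g'=2^i(\sum_xc_x-2)$. Therefore, if the quotient of $\Phi$ is a deformation, then
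\begin{equation}\label{semi}
 \sum_xc_x(\Phi)\ge c(\phi),\quad\text{with equality if and only if $\Phi$ is a deformation.}
\end{equation}
The same holds for $G$ in place of $\Gamma_n$, and for the Artin conductors of a quadratic character.

We call $x\in S$ a \emph{rotation point} if its inertia group is a nontrivial subgroup of $\gen\tau$, and a \emph{total point} if it is the whole group. It is a \emph{reflection point} if the inertia group has order $2$, is not contained in $\gen\tau$ and has break $1$; then $c_x=1$. A deformation is \emph{admissible} if every point of $S$ is of one of these three types.

\begin{exa}\label{klein}
Consider a local $\Gamma_1$-action with $m\equiv3\pmod4$. Write $\chi_j=\eta_{v_j}$ with $v_j\in t^{-1}k[t^{-1}]$, so that $v_0+v_1+v_2=0$. The two largest pole orders are equal. Hence the pole orders are $n_1+n_2$, $n_0+n_2$, $n_0+n_1$, for integers $n_j$ of which the two smallest equal $(m+1)/4$. For $j=1,2$ choose a monic polynomial $D_j$ of degree $n_j$ with roots in $I$, and put
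\[
 s_j:=t^{n_0+n_1+n_2-n_j}v_jD_j,\qquad s_0:=s_1+s_2.
\]
Let $D_0$ be the distinguished polynomial of $s_0$; it has degree $n_0$. The functions $w_j:=s_j/(D_0D_1D_2)$ have sum zero and reduce to the $v_j$, so they define a $\Gamma_1$-family. By \eqref{semi} it is a deformation, and $a_x(\chi_j)=2\ord_x(D_0D_1D_2/D_j)$.

Let $Z_j$ be the set of roots of $D_j$, and $Z:=Z_1\cup Z_2$. If $D_1D_2$ has simple roots, then $Z$ consists of reflection points and $Z_0$ of rotation points.
\end{exa}

\subsection{From $\Gamma_{i-1}$ to $\Gamma_i$}

For the rest of this section we fix $i\ge2$, a local $\Gamma_i$-action $\phi$ of conductor $c$, and an admissible deformation $\Phi'$ of its quotient, with branch locus $S$ and conductors $c'_x$. The polynomial $E:=\prod_{x\in S}(t-x)^{c'_x}$ has degree $c'$. By Lemma \ref{minimal} we can write
\[
 \phi=\phi_0\otimes\eta_v,\qquad v=V/t^{c'+e_i},\qquad V\in k[t].
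\]
Either $c=2c'+2e_i$ and $V(0)\ne0$, or $c=2c'-1$, in which case we take $V=0$.

At each $x\in S$ we choose a lift $\rho_x$ to $\Gamma_i$ of the local monodromy of $\Phi'$, with conductor $2c'_x-1$. At a total point we use Lemma \ref{minimal}, and at a rotation point we append a zero to a reduced Witt vector. At a reflection point we lift the generator of inertia to an involution. In all cases
\begin{equation}\label{local}
 c(\rho_x\otimes\eta)\le f:=\max(2c'_x-1,\,a(\eta)),
\end{equation}
and if $f\ge2$ then all upper breaks of $\rho_x\otimes\eta$ are at most $f-1$.

The complement of $S$ is affine of characteristic $2$, so its $H^2$ with coefficients in $\mathbb Z/2$ vanishes. Hence $\Phi'$ lifts to a $\Gamma_i$-torsor $\Phi_0$. Since Artin--Schreier equations lift from $A/I$ to $A$, we may assume that $\Phi_0$ is a family with special fiber $\phi_0$. Choose $w_0=W_0/L$ such that $\Phi_0\otimes\eta_{w_0}$ equals $\rho_x$ at every $x\in S$. Here $W_0\in K[t]$, and $L$ is a monic multiple of $E$ with roots in $S$.

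\begin{lem}\label{lattice}
Let $J\subset S$, $l:=\lfloor\abs J/2\rfloor$, $M:=(L/E)\prod_{x\in J}(t-x)$ and $l':=\deg M-l$. Let $\bar g\in t^{l'}k[t]$ and $\bar q\in t^lk[t]$. Then there are $g,q\in A[t]$ with $g\equiv qW_0\pmod M$, such that $g-\bar g$ and $q-\bar q$ lie in $I[t]$ and have degrees less than $l'$ and $l$, respectively.
\end{lem}

\begin{proof}
Fix a place $R=k'[[\pi]]$. Let $\Lambda$ be the kernel of
\[
 R[[t]]^2\longrightarrow(\Frac R)[t]/(M),\qquad(g,q)\longmapsto g-qW_0.
\]
The image is a free $R$-module of rank $\deg M$. So the reduction $\bar\Lambda\subset k'[[t]]^2$ has colength $l+l'$.

Let $(g,q)\in\Lambda$, and let $r,d$ be the orders of the reductions of $g,q$. Assume first that $d<\infty$. Multiplying by a unit, we make $q$ a distinguished polynomial. Twist $\Phi_0$ by $\eta_w$, where $w$ is the polar part of $g/(Lq)$. At $x\in S$ the function $w-w_0$ has a pole of order at most $c'_x+\ord_xq$, and at most one less than that if $x\in J$. By \eqref{local} the conductors of the twist add up to at most $2c'-\abs J+2d$. Now \eqref{semi} and Lemma \ref{minimal} give
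\[
 2c'-\abs J+2d\ \ge\ \max\big(2c'-1,\ 2(\deg L+d-r)\big).
\]
Thus $d\ge l$ and $r\ge l'$. If $d=\infty$ we reach the same conclusion by adding $(0,M)\in\Lambda$. Comparing colengths, we get $\bar\Lambda=t^{l'}k'[[t]]\oplus t^lk'[[t]]$.

Hence the vectors $(t^j,0)$, $j<l'$, and $(0,t^j)$, $j<l$, form an $R$-basis of $R[[t]]^2/\Lambda$. The coordinates of $(\bar g,\bar q)$ in this basis are divisible by $\pi$. They are the unique solution of a linear system over $\Frac A$ which does not depend on the place. So they lie in $I$.
\end{proof}

Take $J=\emptyset$, $\bar g=0$, $\bar q=1$ and replace $\Phi_0$ by $\Phi_0\otimes\eta_{g/L}$. This shows that we may assume $L=E$, as we do from now on. Put
\[
 \beta_x:=W_0(x)\qquad(x\in S).
\]
The lemma for $J=\{x\}$ shows that $\beta_x\in I$.

\begin{prop}\label{step}
Let $J\subset S$ with $\abs J\equiv c\pmod2$, and put $l:=\lfloor\abs J/2\rfloor$. Consider $g,q\in A[t]$ with $q$ monic, $\deg g<\deg(Eq)$ and
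\begin{equation}\label{interp}
 g\equiv t^lV,\quad q\equiv t^{e_i+l}\pmod I,\qquad g(x)=\beta_xq(x)\quad(x\in J).
\end{equation}
\begin{enumerate}
\item[(i)] Such $g,q$ exist. If $\abs J\le1$, then $q$ can be prescribed arbitrarily, subject to its congruence.
\item[(ii)] The family $\Phi:=\Phi_0\otimes\eta_{g/(Eq)}$ is a deformation of $\phi$, and $q$ has no root in $J$. We have $c_x(\Phi)=2c'_x-1$ for $x\in J$, and $c_x(\Phi)=2c'_x+2\ord_xq$ for all other $x\in K$.
\item[(iii)] If $J$ contains all reflection points, then $\Phi$ is admissible. The points of $S$ keep their type, and the new branch points are rotation points.
\end{enumerate}
\end{prop}

\begin{proof}
Existence is Lemma \ref{lattice}, because $V=0$ if $\abs J$ is odd. For $J=\emptyset$ take $g=V$, and for $J=\{x\}$ take $q=1$ and $g=\beta_x$.

By \eqref{local}, the numbers $2c'_x+2\ord_xq$, lowered by $1$ for $x\in J$, are upper bounds for $c_x(\Phi)$. The bound is strict if $x\in J$ is a root of $q$. The bounds add up to $c$, so \eqref{semi} gives (ii). At a reflection point in $J$, the local monodromy of $\Phi$ is $\rho_x$ itself. This gives (iii).
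\end{proof}

\subsection{The new branch points}

\begin{lem}\label{holder}
There is a constant $\kappa\in k^\times$ such that
\[
 (\beta_a-\beta_b)^2\in\kappa\,(a-b)(1+I)
\]
for distinct $a,b\in S$ in each of the following cases:
\begin{enumerate}
\item[(i)] $a$ is a rotation point;
\item[(ii)] $\Phi'$ lies above a family from Example \ref{klein} with $Z\subset\varpi^2A$ consisting of reflection points, $a,b\in Z$, and $a-b$ divides $\varpi^3$.
\end{enumerate}
\end{lem}

\begin{proof}
We work at a place $R$, with valuation $\operatorname{val}$. For $b\in S$, the family $\Phi_b:=\Phi_0\otimes\eta_{\beta_b/E}$ is a deformation of $\phi_0$. Its conductor is $2c'_b-1$ at $b$ and $2c'_x$ at the other $x\in S$.

Let $R[[y]]$ be the complete local ring of its smooth model at the ramified point of the special fiber, with $y$ vanishing at a point above $a$. Let $z$ and $h$ be the norm and the trace of $y$ for the center of $\Gamma_i$. Then $R[[z]]$ is the corresponding ring for $\Phi'$. The double cover has discriminant $h^2$ and Artin--Schreier function $f:=z/h^2$, and $df=dz/h^2$.

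Consider a point of the generic fiber of $R[[z]]$ above $x$, with ramification index $r$ and different exponent $d$. The formula for the conductor of an induced representation shows that $h^2$ vanishes there to the order $r\,c_x(\Phi_b)-d$. Consequently
\begin{equation}\label{form}
 df=U\,(t-b)\,E^{-2}\,dt,\qquad U\in R[[z]]^\times.
\end{equation}
On the special fiber $f$ has a pole of odd order, so its leading term depends only on $\phi_0$. Hence the residue $\kappa$ of $U$ is a constant in $k^\times$, independent of $a$, $b$ and the place.

We now compare leading terms at the point $z=0$, which lies above $a$. Put $\beta:=\beta_a-\beta_b$, so that $\Phi_b=\Phi_a\otimes\eta_{\beta/E}$.

In case (i) we have $f=f_a+t\beta^2/E^2+\gamma^2+\gamma$ locally, where $f_a$ defines the double cover for $\Phi_a$ and $df_a$ has a smaller pole than $df$. The function $\gamma$ has a pole of order at most $rc'_a$. As $r$ is even, so has $d\gamma$. The conductor-discriminant formula gives $d\le(r-1)c'_a$, so $df$ has a pole of order $2rc'_a-d>rc'_a$. Thus $df$ and $\beta^2E^{-2}dt$ have the same leading term. By \eqref{form} we get $\beta^2=U(0)(a-b)$.

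In case (ii) the double cover for $\Phi_a$ is unramified above $a$, and $f$ has a simple pole. Put $\delta:=E'(a)$. Locally $\Phi'$ is given by $\zeta^2+\zeta=\rho/(t-a)$ with $\rho\in K$. The class of $t\beta^2/E^2$ is that of $\alpha\delta^{-2}/(t-a)$, where
\[
 \alpha:=\beta^2+\delta\sqrt a\,\beta.
\]
With $\lambda:=\alpha/(\delta^2\rho)$ this function equals $\lambda(\zeta^2+\zeta)$, which is equivalent to $(\lambda+\sqrt\lambda)\zeta$. Comparison with \eqref{form} gives
\[
 U(0)(a-b)=\alpha+\delta\sqrt{\rho\alpha}.
\]
The character $\chi_0$ comes from a unit divided by $D_1D_2$, so $\rho$ has the valuation of $(D_1D_2)'(a)^{-2}$. Moreover $D_0^2D_1D_2$ divides $E$, and $\varpi^2$ divides $s_0(a)=s_1(a)+s_2(a)$. Hence
\[
 \operatorname{val}(\delta^2a)\ge\operatorname{val}(\delta^2\rho)\ge8\operatorname{val}(\varpi)>\operatorname{val}(a-b).
\]
The two displayed equations now show that $\beta^2$, $\alpha$ and $\kappa(a-b)$ agree to first order.
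\end{proof}

\begin{prop}\label{position}
Let $J,g,q$ be as in Proposition \ref{step}, and suppose that Lemma \ref{holder} applies to any two points of $J$. Suppose that $J$ consists of points $\varpi^3\alpha$, where $\alpha$ runs through a set $\mathcal J\subset A$, and of points $x$ with $\varpi^3/x\in I$. Assume that $0\in\mathcal J$, $\abs{\mathcal J}\ge2$, and that the elements of $\mathcal J$ are distinct modulo $\m$. Put $P:=\prod_{\alpha\in\mathcal J}(T-\alpha)$. Then every root of $P'$ modulo $\m$ is the residue of an element $\alpha\in A$ with
\[
 q(\varpi^3\alpha)=0,\qquad P'(\alpha)\in I.
\]
\end{prop}

\begin{proof}
For $a\in J$ put $F_a:=(g-\beta_aq)^2+\kappa(t-a)q^2$. It vanishes at $a$ and reduces to $t^{2l}(V^2+\kappa t^{2e_i+1})$. So at any place it has exactly $\abs J$ zeros in the open unit disk.

Let $D$ be a closed disk of radius $r$ containing $a,b\in J$. The two summands of $F_a$ are the even and the odd part in $t-a$, so $\abs{F_a}_D\ge r\abs q_D^2$ for the Gauss norm. By Lemma \ref{holder},
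\[
 \abs{F_a-F_b}_D=\abs{(\beta_a-\beta_b)^2+\kappa(a-b)}\cdot\abs q_D^2<\abs{F_a}_D.
\]
Hence $F_a$ and $F_b$ have the same number of zeros in each residue class of $D$.

Consider the disks $D$ which are minimal for containing some subset of $J$ with at least two elements. By induction from the smallest ones, $F_a$ has at least $\abs{J\cap D'}$ zeros in each residue class $D'$ of $D$, for all $a\in J\cap D$. For the largest disk the total count forces equality, and equality then passes down to all the others.

Apply this to the disk $\abs t\le\abs{\varpi^3}$. Let $\gamma$ be the coefficient of $T^{\deg P}$ in $F_0(\varpi^3T)$. Since the place was arbitrary, we get $F_0(\varpi^3T)/\gamma\equiv P\pmod I$. Differentiating gives
\[
 \kappa\varpi^3\gamma^{-1}q(\varpi^3T)^2\equiv P'(T)\pmod I.
\]
As $P'$ is nonzero modulo $\m$, Hensel's lemma finishes the proof.
\end{proof}

\subsection{Close pairs}

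In Proposition \ref{step} we have no control over $q$ once $\abs J\ge2$. We can gain control by moving the points of $J$.

\begin{prop}\label{pairs}
Assume that $c$ is even. Let $a_j=\varpi^3\alpha_j$ and $b_j=\varpi^3(\alpha_j+\delta_j)$, $1\le j\le\nu$, be rotation points of $\Phi'$. Assume that the $\alpha_j\in A$ are distinct modulo $\m$, and that $\varpi,\delta_1,\dots,\delta_\nu$ is a system of parameters of $A$. Let $q$ be monic of degree $e_i+\nu$. Assume that its roots are of the form $\varpi^3\alpha$ with $\alpha\in A$ and $\alpha\not\equiv\alpha_j\pmod\m$ for all $j$, except possibly for a simple root $\varpi^2$. Then at some place there is a polynomial $g$ such that \eqref{interp} holds for $J=\{a_1,b_1,\dots,a_\nu,b_\nu\}$.
\end{prop}

\begin{proof}
We have $q(\varpi^3T)=\varpi^\mu Q(T)$, where $Q\in A[T]$, the $Q(\alpha_j)$ are units, and $\mu\ge3\nu-1$. Adding $\beta_{a_1}q$ to $g$ reduces us to the case where $\beta_{a_1}=0$. Then $\beta_x\in\varpi^{3/2}A$ for all $x\in J$, by Lemma \ref{holder}.

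Let $g_0$ be the polynomial of degree less than $\nu$ with $g_0(a_j)=\beta_{a_j}q(a_j)$. Then $g_0(\varpi^3T)\in\varpi^{\mu+3/2}A[T]$, and so $g_0\in I[t]$. Put $\Pi:=\prod_j(t-a_j)$ and
\[
 \gamma_j:=\frac{\beta_{b_j}q(b_j)-g_0(b_j)}{\Pi(b_j)}
 =\frac{(\beta_{b_j}-\beta_{a_j})q(b_j)}{\Pi(b_j)}+\frac{(\beta_{a_j}q-g_0)(b_j)}{\Pi(b_j)}.
\]
The denominator is $\varpi^{3\nu}\delta_j$ times a unit. The numerator of the last term is divisible by $\varpi^{\mu+3/2}\delta_j$, so that term lies in $I$. Using Lemma \ref{holder} and $V(0)\ne0$ we find
\[
 H_j:=\delta_j^{1/2}\big(\gamma_j-V(b_j)\big)=U_j\,\varpi^{\mu-3\nu+3/2}+U_j'\,\delta_j^{1/2},
\]
with units $U_j,U'_j\in A$. The exponent of $\varpi$ is positive, so $\varpi,H_1,\dots,H_\nu$ is a system of parameters. Let $\mathfrak p$ be a minimal prime over $(H_1,\dots,H_\nu)$. It does not contain $\varpi$, and hence contains no $\delta_j$. The elements $z_j:=(\gamma_j-V(b_j))/\varpi^{3\nu}$ therefore lie in $\mathfrak pA_{\mathfrak p}$. It follows that $\m$ and the $z_j$ generate a maximal ideal of $A[z_1,\dots,z_\nu]$.

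Choose a place centered there. The polynomial $g_1$ of degree less than $\nu$ with $g_1(b_j)=\varpi^{3\nu}z_j$ has coefficients of positive valuation. Then $g:=g_0+\Pi\cdot(V+g_1)$ satisfies \eqref{interp}. Its degree is less than $\deg(Eq)$ because $\nu\le c'$.
\end{proof}

\section{Applications to the lifting problem}

\subsection{The congruence}

Embed $\Gamma_n$ into $\mathrm{GL}_2(\mathbb C)$ by $\psi_n$. Put $\xi:=\chi_0$ in the quaternion case and $\xi:=\chi_1$ in the semidihedral case. Then we may identify
\[
 G=\{\,\lambda\gamma\mid\gamma\in\Gamma_n,\ \lambda\in\mu_4,\ \lambda^2=\xi(\gamma)\,\},\qquad G/\{\pm1\}=\Gamma_{n-1}.
\]
Let $\phi$ be a local $G$-action, and write $\xi\circ\phi=\eta_v$ with $v\in t^{-1}k[t^{-1}]$. The Witt vector $(tv^2,0)$ defines a character $\theta$ with $\theta^2=\xi$ and $a(\theta)=2a(\xi)-1$. Then $\phi^\flat:=\theta^{-1}\phi$ is a local $\Gamma_n$-action with the same $\Gamma_{n-1}$-quotient as $\phi$.

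We have $a(\xi)\le u_{n-1}+1$, and the inequality is strict unless $n=2$ and $u_1=u_0$. (For $n\ge3$ use $u_{n-1}\ge2u_1$.) By Lemma \ref{minimal}, $\phi$ and $\phi^\flat$ therefore have the same invariants $u_i$. The only possible exception occurs when $n=2$ and both have $u_2\le2u_1=2u_0$, and then $e=0$.

\begin{prop}\label{necessary}
If $\phi$ lifts, then $m\equiv3\pmod4$.
\end{prop}

\begin{proof}
Let $B$ be the set of branch points of a lift, that is, the set of leaves of its Hurwitz tree. Let $B_j\subset B$ consist of the points whose inertia group maps onto $\ker\chi_j\subset\Gamma_1$. By \cite[Theorem 4.2]{BW}, the conductor $a_\phi(\psi)$ of a representation $\psi$ is the sum over $B$ of the codimensions of the inertia invariants. In particular $a(\chi_j)=\sum_{l\ne j}\abs{B_l}$. So the $\abs{B_j}$ have the same parity, and $m+1=2\min_j\abs{B_j}$. We have to show that $\abs{B_1}$ is even.

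In the semidihedral case, a point of $B_1$ contributes $1$ to $a_\phi(\psi_n)$ and every other point contributes $2$. Since $a_\phi(\psi_n)=2(u_n+1)$ and $u_n$ is an integer, we are done.

Now let $G$ be quaternion. Let $d(b,b')$ be the valuation of $b-b'$, normalized so that $2$ has valuation $1$, and put $d(X,b):=\sum_{b'\in X\setminus\{b\}}d(b,b')$. The density formula \cite[Lemma 2.7]{BW}, as evaluated in the proof of \cite[Theorem 4.8]{BW}, gives
\[
 d(B_1\cup B_2,b)=d(B_0\cup B_1,b)=2,\qquad d(B,b)=3\qquad(b\in B_1).
\]
Hence $d(B_1,b)\ge1$. The same holds with $B_1$ and $B_2$ exchanged.

Let $b'$ be a point of $B':=B_1\cup B_2$ closest to $b\in B'$. Then $d(b',x)\ge d(b,x)$ for all other $x\in B'$, and equality holds because both densities are $2$. So $B'$ is partitioned into clusters, each consisting of at least two mutually nearest points. If a cluster contained $b\in B_1$ and $b'\in B_2$, we would get
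\[
 2=d(B',b)=d(B_1,b)+d(b,b')+d(B_2,b')>2.
\]
Thus $B_1$ is a union of clusters.

Each cluster has even size (compare \cite{GM2}). Indeed, over the smallest closed disk containing it, the double cover $\chi_0$ reduces to $y^2=P$, where $P$ is separable and $\deg P\ge2$ is the size of the cluster. The preimage of this disk is again a disk, so $y^2=P$ is smooth. Therefore $P'$ has no zero, and $\deg P$ is even.
\end{proof}

\subsection{The converse}

We use two known results. Every local action of a cyclic group (\cite{OW}, \cite{Po}) or of the Klein four group \cite{Pa} lifts. An action on a smooth projective curve lifts if and only if all its local actions lift (\cite{GM1}, \cite{BM}).

If $m\ge3$, the Katz--Gabber curve has genus $g\ge2$. It defines a point of the moduli stack $\mathcal M$ of curves of genus $g$ with faithful $G$-action, which is of finite type over $\mathbb Z$. The action lifts if and only if this point lies in the closure of $\mathcal M_{\mathbb Q}$. So liftability is unaffected by extending $k$, and $\phi$ lifts as soon as it has a deformation whose local actions over $K$ all lift.

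\begin{lem}\label{twist}
Assume $m\ge3$. Let $\Phi$ be a deformation of $\phi^\flat$ as in Proposition \ref{step}, with $i=n$. Suppose that $\xi\circ\Phi=\eta_w$, where $w\equiv v\pmod I$ has a monic denominator of degree $a(\xi)/2$ with roots in $S$. Suppose also that
\begin{equation}\label{room}
 c_x(\Phi)\ge2a_x(\xi)\qquad\text{for all }x.
\end{equation}
Then $\phi$ has a deformation with the same $\Gamma_{n-1}$-quotient and the same conductors as $\Phi$. If its local actions at the total points lift, then $\phi$ lifts.
\end{lem}

\begin{proof}
Let $\Theta$ be the family given by the Witt vector $(tw^2,0)$. By \eqref{semi}, the pole order of $w$ at $x$ is $a_x(\xi)/2$. The largest break of $\Theta$ at $x$ is then at most $2a_x(\xi)$, and it is either odd or twice the break of $\xi$. Hence $a_x(\Theta)\le2a_x(\xi)$.

By \eqref{local} and \eqref{room}, the $G$-family $\Theta\Phi$ has conductor at most $c_x(\Phi)$ at every $x$. Its special fiber is $\phi$. Summing \eqref{room} gives $c(\phi^\flat)>a(\theta)$, so $c(\phi)=c(\phi^\flat)$. By \eqref{semi}, $\Theta\Phi$ is a deformation with the same conductors as $\Phi$. Away from the total points, its inertia groups are cyclic or Klein four groups.
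\end{proof}

In all our applications the hypothesis on $w$ holds by construction. Condition \eqref{room} is automatic at rotation points: either $a_x(\xi)=0$, or $n\ge3$ and $c_x\ge4a_x(\xi)-3$. It also holds at a total point of even conductor, provided that $u_1\ge u_0$ there if $n=2$. So it only has to be checked at the reflection points of $\Phi'$.

We first move excess to the last step.

\begin{lem}\label{transfer}
Assume $m\ge3$ and $e_1+\dots+e_{n-1}\ge2$. Then there is a local $G$-action $\phi^*$, over an algebraically closed extension of $k$, such that $\phi$ lifts if $\phi^*$ does. It has the same $m$ and $u_0$ as $\phi$, and
\[
 \sum_{i<n}e_i^*=\sum_{i<n}e_i-2,\qquad u_n^*>2u_{n-1}^*.
\]
If $u_n>2u_{n-1}$, then $e_n^*=e_n+1$.
\end{lem}

\begin{proof}
Let $A=k[[\varpi,y]]$, $a:=\varpi^3$ and $b:=\varpi^3(1+y)$. Assign each of $a,b$ to an index $i<n$, with at most $e_i$ points assigned to $i$. Let $Q_i$ be the product of the factors $(t-x)/t$ over the points $x$ assigned to $i$. We deform $\phi^\flat$ step by step.

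With the $v_j$ as in Example \ref{klein}, deform the $\Gamma_1$-quotient by $w_0:=v_0$, $w_1:=v_1/Q_1$ and $w_2:=w_0+w_1$. If $Q_1\ne1$, then $u_0=m$ and $a(\chi_1)=a(\chi_2)=u_0+1+2e_1$. By \eqref{semi} we obtain a deformation in which $0$ is a total point with the same $m$ and $u_0$.

For $1<i<n$ apply Proposition \ref{step}. If the conductor is even, take $J=\emptyset$ and $q=t^{e_i}Q_i$. If it is odd, take $J=\{0\}$ and $q=1$. Then $a$ and $b$ become rotation points. At the point $0$, each $e_i$ has dropped by the number of points assigned to $i$.

For $i=n$ and odd conductor take $J=\{a\}$ and $q=1$. For even conductor use Proposition \ref{pairs} with $\nu=1$ and $q=t^{e_n+1}$. In both cases the conductor at $0$ is even. Apply Lemma \ref{twist}, and let $\phi^*$ be the local action at $0$.
\end{proof}

Assume now that $m\equiv3\pmod4$. With the notation of Example \ref{klein}, put $N:=n_1+n_2=(u_0+1)/2$. Let $Z'\subset Z$ be the set of reflection points at which $\xi$ is ramified. It has $N'=N$ elements in the quaternion case and $N'=n_2$ elements in the semidihedral case.

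\begin{prop}\label{sufficient}
Assume $m\equiv3\pmod4$ and $u_n>2u_{n-1}$. Then $\phi$ lifts if $e_n\ge N'$. It also lifts if $n\ge10$ and $e_n\ge N'-N+9$.
\end{prop}

\begin{proof}
Suppose that $e_n\ge N'$. Take $A=k[[\varpi]]$, and take $D_1D_2$ with simple roots, one of which is $0$. Fix $x_0\in Z_0$. For $1<i<n$ apply Proposition \ref{step} with $J=Z$ or $J=Z\cup\{x_0\}$, whichever has the right parity. For $i=n$ the conductor is even, and we take
\[
 J=\emptyset,\qquad q=t^{e_n-N'}\prod_{x\in Z'}(t-x).
\]
Then $c_x\ge4=2a_x(\xi)$ on $Z'$, and there are no total points. So $\phi$ lifts by Lemma \ref{twist}.

For the second claim we may now assume $N\ge10$. Extend $k$ so that Proposition \ref{system} provides a critical system of size $N-1$ and rank $\nu\ge N-9$, with a good solution over $k$. After a translation, this solution has $y_1=\dots=y_\nu=0$. Put
\[
 A:=k[[\varpi,y_1,\dots,y_\nu]],\qquad Z:=\{\varpi^2\}\cup\varpi^3Y.
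\]
Divide $Z$ into sets $Z_1,Z_2$ of sizes $n_1,n_2$, with $\varpi^2$ in one of least size $n_*$, and form the deformation of Example \ref{klein}. Modulo $I$, the polynomial $s_0(\varpi^3T)/\varpi^{3n_*-1}$ is a nonzero constant times a monic polynomial of degree $n_*-1$. As $n_0\ge n_*$, there is therefore a point $x_0\in Z_0$ with $\varpi^3/x_0\in I$.

For $l=1,\dots,8$ we now pass from $\Gamma_l$ to $\Gamma_{l+1}$, and choose a value in $A$ for each unknown in $X_l$. Apply Proposition \ref{step} with $J=Z\cup\varpi^3J_l$, adding $x_0$ if the parity requires it. Lemma \ref{holder} applies to any two points of $J$. So Proposition \ref{position} gives values $x\in A$ for the unknowns in $X_l$ such that
\begin{itemize}
\item $x$ reduces modulo $\m$ to its value in the good solution;
\item $P_l'(x)\in I$;
\item $\varpi^3x$ is a root of $q$, hence a rotation point.
\end{itemize}
For $9<i<n$ continue with $J=Z$ or $J=Z\cup\{x_0\}$.

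Let $\delta_1,\dots,\delta_\nu\in\m$ be the differences $x-x'$ of the $\nu$ pairs. All equations of the critical system hold in $A/(I,\delta_1,\dots,\delta_\nu)$. The solution is isolated, so the $y_j$ are nilpotent in this ring. Since $A$ is finite over $k[[\varpi,y_1,\dots,y_\nu]]$, the elements $\varpi,\delta_1,\dots,\delta_\nu$ form a system of parameters.

We have $e_n+\nu\ge N'$. So for $i=n$ we can apply Proposition \ref{pairs} with
\[
 q=t^{e_n+\nu-N'}\prod_{x\in Z'}(t-x).
\]
At the resulting place, Proposition \ref{step} gives a deformation of $\phi^\flat$ with $c_x\ge4$ on $Z'$ and without total points. By Lemma \ref{twist}, $\phi$ lifts.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a generalized quaternion or semidihedral $2$-group, and let $\phi$ be a local $G$-action with smallest break $m$ and excess $e$. Assume one of the following:
\begin{itemize}
\item[(a)] $e\ge u_0+3$;
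\item[(b)] $\abs G\ge2^{11}$ and $e\ge20$;
\item[(c)] $\abs G\ge2^{11}$, $G$ is semidihedral, and $m\ge39$.
\end{itemize}
Then $\phi$ lifts to characteristic zero if and only if $m\equiv3\pmod4$.
\end{thm}

\begin{proof}
By Proposition \ref{necessary} we may assume $m\equiv3\pmod4$. In cases (a) and (b), apply Lemma \ref{transfer} as often as possible. We arrive at an action with the same $m$ and $u_0$, with $u_n>2u_{n-1}$, and with $e_n\ge\lfloor e/2\rfloor-1$. This bound is at least $N$ in case (a) and at least $9$ in case (b). So Proposition \ref{sufficient} applies.

In case (c) we have $n_1\ge10$ and $N'-N+9=9-n_1$. If $u_n>2u_{n-1}$, we are done by Proposition \ref{sufficient}. Otherwise the conductor of $\phi^\flat$ is odd. Use Example \ref{klein} with $D_1=t^{n_1-1}(t-\varpi)$ and $D_2=t^{n_2}$. Then $0$ is a total point, and $\varpi$ is the only reflection point; $\xi$ is unramified there. Apply Proposition \ref{step} with $J=\{\varpi\}$ or $J=\{0,\varpi\}$ for $1<i<n$, and with $J=\{\varpi\}$ for $i=n$.

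By Lemma \ref{twist} it suffices to lift the resulting $G$-action at $0$. Its smallest break is again congruent to $3$ modulo $4$, it satisfies $u_n>2u_{n-1}$, and $n_1$ has been replaced by $n_1-1\ge9$. So it lifts by Proposition \ref{sufficient}.
\end{proof}

\begin{rem}
For quaternion groups, the proof of Proposition \ref{necessary} uses only the Hurwitz tree and the fact that its clusters have even size. So under (a) or (b), the necessary condition of \cite[Theorem 4.2]{BW} becomes sufficient once this parity condition is added. For semidihedral groups the proof uses only the formula for the Artin character. Under (a), (b) or (c), the Bertin obstruction is therefore the only obstruction for these groups.
\end{rem}

\subsection{Actions without excess}

\begin{thm}\label{sharp}
Let $G$ be a generalized quaternion group and let $m\equiv3\pmod4$. Then there is a local $G$-action over $k$ with smallest break $m$ and excess $0$ which does not lift.
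\end{thm}

\begin{proof}
Consider the dihedral Katz--Gabber covers with $a(\chi_j)=m+1$ for $j=0,1,2$ and with $u_i=2^{i-1}m$ for $1\le i\le n$. For $\Gamma_1$ they depend on $m+1$ parameters, the coefficients of $v_1$ and $v_2$. By Lemma \ref{minimal}, passing from $\Gamma_{i-1}$ to $\Gamma_i$ adds $2^{i-2}m$ parameters, because we may twist by any $\eta_v$ of pole order at most $u_{i-1}$. In total there are $r:=2^{n-1}m+1$ parameters. Multiplying by $\theta$ gives $G$-covers with $e=0$ and $u_n+1\le r$, depending on $r$ parameters.

The automorphisms of $\mathbb P^1$ fixing $0$ form a group of dimension $2$. So for some genus, these covers define a constructible subset of $\mathcal M_k$ of dimension at least $r-2$.

A lift of one of them is a cover of $\mathbb P^1$ in characteristic zero. All its nontrivial inertia groups contain $-1$, so it has $a_\phi(\psi_n)/2=u_n+1\le r$ branch points. Such covers form a subset of $\mathcal M_{\mathbb Q}$ of dimension at most $r-3$. The closure of this subset meets $\mathcal M_k$ in dimension at most $r-3$. Hence one of our covers does not lift, and by the local-global principle neither does its local action.
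\end{proof}

\end{document}
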